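# Knörrer periodicity for Fukaya categories of singular complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs proved that Auroux's Fukaya category of a singular hypersurface $f^{-1}(0)\subset X$ agrees, after idempotent completion, with the Fukaya–Seidel category of $(X\times\mathbb C,zf)$. He conjectured an extension to complete intersections. We prove such an equivalence for every polynomial map $f:X\to\mathbb C^k$ on a smooth affine variety, without idempotent completion. His conjectured formula follows when the atypical values near the origin lie on the coordinate hyperplanes.

## 1. Introduction

Let $X$ be a smooth affine variety of dimension $n$, embedded in an affine space, and put $\phi=|x|^2$. Let $f=(f_1,\dots,f_k)=(f_1,f')$ be a polynomial map. Put $X_0=f^{-1}(0)$ and
$$W=z_1f_1+\dots+z_kf_k:X\times\mathbb C^k\to\mathbb C .$$
Throughout, $\mathcal W$ denotes twisted complexes over the partially wrapped Fukaya category of [GPS2], over a field, **without idempotent completion**. All grading and orientation data are induced from data fixed on $X$.

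Call a value *typical* if it has a neighbourhood over which $f$ is a submersion and the fibrewise critical points of $\phi$ form a bounded set. The set $\Delta(f)$ of atypical values is closed and lies in an algebraic hypersurface (§2.3).

Let $g$ be a polynomial function on a smooth affine variety $Y$, and let $D\subset\mathbb C$ be a closed disk with $\partial D\cap\Delta(g)=\emptyset$. Over $D$ we obtain a Liouville pair $(Y_D,F)$, where $F$ is the fibre over a point of $\partial D$. The Orlov functor $\cup:\mathcal W(F)\to\mathcal W(Y_D,F)$ has a right adjoint $\cap$ (see §5). As in [J, §2.1], the *Seidel transformation* $s:\mu\to\mathrm{id}$ is defined by the triangle $\mu\to\mathrm{id}\to\cap\cup$.

Let $\mathcal V(D)$ be the thick subcategory generated by the image of $\cap$. Since $\cap L$ is a retract of $\cap\cup\cap L$,
$$\mathcal W(F)[s^{-1}]=\mathcal W(F)/\mathcal V(D).$$

### Previous results

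On the B-side, Knörrer periodicity is known in every codimension [O, H]. On the A-side, smooth hypersurfaces were studied by Abouzaid–Auroux–Katzarkov [AAK] and Abouzaid–Smith [AS]. The strongest general result I know is Jeffs's [J, Theorem 1]: if $k=1$ and $0$ is the only critical value, then $\mathcal W(f^{-1}(t))[s^{-1}]$ and $\mathcal W(X\times\mathbb C,zf)$ agree after idempotent completion, for small $t\ne0$.

Jeffs expected the completion to be necessary. The case $k\geq2$ is his Conjecture 1, stated "under appropriate hypotheses". I know of no earlier proof of it.

### New results

**Theorem A.** *Let $f$ be any polynomial map. Choose unitary coordinates on $\mathbb C^k$ and a disk $D=\{|w_1|\le r_1\}$ such that $D\times\{0\}$ meets $\Delta(f)$ at most in the origin. Let $t'$ be a sufficiently small regular value of $f'$, and let $t=(t_1,t')$ with $t_1\in\partial D$. Then there is a quasi-equivalence*
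$$\mathcal W(f^{-1}(t))[s^{-1}]\simeq\mathcal W(X\times\mathbb C^k,W),$$
*where $s$ is the Seidel transformation over $D$ of $f_1$ restricted to $\{f'=t'\}$.*

Generic coordinates and small $r_1$ always satisfy the condition. Nothing is assumed about flatness or about the singularities of $X_0$.

**Theorem B (Jeffs's conjecture).** *Suppose that, in an open polydisk $\mathbb P$ around $0$, the set $\Delta(f)$ lies in $\{w_1\cdots w_k=0\}$. Let $t\in\mathbb P\cap(\mathbb C^*)^k$ be such that each $X_i=\{f_j=t_j\text{ for }j\ne i\}$ is cut out transversally. Let $s_i$ be the Seidel transformation of $f_i|_{X_i}$ over $\{|w_i|\le|t_i|\}$. Then*
$$\mathcal W(f^{-1}(t))[s_1^{-1},\dots,s_k^{-1}]\simeq\mathcal W(X\times\mathbb C^k,W).$$

For $k=1$, Theorem A removes both the idempotent completion and the assumption of a single critical value from Jeffs's theorem. The proof does not use that theorem.

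Sections 3 and 4 reduce to a one-dimensional slice, by showing that the discarded cells of the stop are subcritical. Section 5 treats the slice. The use of stop removal follows [J]. The two-stop category in §5 comes from Sylvan's work on swappable stops [S].

## 2. Preliminaries

For a plurisubharmonic (psh) function $\Phi$, put $\lambda_\Phi=\operatorname{Im}\partial\Phi$. Where needed, we perturb potentials slightly so that the relevant functions are Morse, cores are mostly Lagrangian, and cocores avoid the stops. Deformations of Liouville structures are trivialized by Moser's argument [CE].

### 2.1. Results from [GPS2]

Let $N$ be a Liouville manifold with core $\mathfrak c_N$. Any closed set $A\subset\partial_\infty N$ is a stop. Lagrangians isotopic in its complement are isomorphic. A Liouville hypersurface may be replaced by its core. Deformations of Liouville pairs give equivalences compatible with the Orlov functors.

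**(G1) Stop removal** (Theorem 1.20). If $A'\subset A$ and $A\setminus A'$ is mostly Legendrian, then $\mathcal W(N,A')$ is the quotient of $\mathcal W(N,A)$ by the linking disks of $A\setminus A'$. In particular nothing changes if $A\setminus A'$ is *subcritical*, that is, covered by manifolds of less than Legendrian dimension.

In the remaining statements, manifolds are Weinstein and stops are mostly Legendrian.

**(G2) Generation** (Theorem 1.13). Cocores and linking disks generate $\mathcal W(N,A)$.

**(G3) Stabilization** (Theorem 1.5 and the proof of Theorem 1.13). Let $\Pi(A)=(A\times\mathbb R)\cup(\mathfrak c_N\times\{\pm\infty\})$. There is an equivalence $\Sigma:\mathcal W(N,A)\to\mathcal W(N\times\mathbb C,\Pi(A))$. At infinity, $\Sigma L$ equals $\partial_\infty L\times i\mathbb R$ outside an arbitrarily small neighbourhood of $\mathfrak c_N\times\{\pm i\infty\}$. Up to isotopy, $\Sigma$ takes cocores and linking disks to the corresponding linking disks of $\Pi(A)$.

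**(G4) Gluing** (Theorem 1.28). Gluing two sectors along a boundary component with fibre $F$ gives the homotopy pushout of their categories over $\mathcal W(F)$.

Combining (G4) and (G1) gives the following.

**(G5) Handles.** If $N$ is obtained from $N'$ by attaching Weinstein handles away from $A$, then $\mathcal W(N',A)$ is the quotient of $\mathcal W(N,A)$ by the new critical cocores, compatibly with Orlov functors.

### 2.2. Attractors as stops

Let $V$ be a contact vector field defined near a compact set $U\subset\partial_\infty N$. Let $A$ be the set of points whose backward orbit stays in $U$. If $A\subset\operatorname{int}U$, call $U$ a *trap* and $A$ its *attractor*.

Being a trap is an open condition on $V$, and $A$ varies upper semicontinuously. An attractor has arbitrarily small *blocks*: compact neighbourhoods with smooth boundary along which $V$ points inward [Co, Wi]. A family of attractors is a *continuation* if, locally in the parameter, its members have a common trap.

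**Lemma 1.** *For a block $Q$, the functor $\mathcal W(N,Q)\to\mathcal W(N,A)$ is an equivalence. Hence a continuation $(A_b)_{b\in[0,1]}$ induces an equivalence $\mathcal W(N,A_0)\simeq\mathcal W(N,A_1)$. It fixes each Lagrangian avoiding all the $A_b$. Its action on isomorphism classes is unchanged by homotopies of the continuation.*

*Proof.* Let $Q_T\subset Q$ be the image of $Q$ under the time-$T$ flow. The Hamiltonian flow lifting $V$ identifies $\mathcal W(N,Q)$ with $\mathcal W(N,Q_T)$, and it moves each object within the complement of $Q_T$. So on cohomology it is isomorphic to the pushforward, as in [GPS1, Lemma 3.33]. The pushforward is therefore an equivalence.

Objects and wrappings are compact at infinity, and $A=\bigcap_T Q_T$. Thus $\mathcal W(N,A)$ is the direct limit of these equivalences. The other claims follow because a block remains a block for nearby parameters. ∎

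### 2.3. Arcs and Landau–Ginzburg pairs

We obtain uniform estimates by semialgebraic curve selection: an estimate that fails must fail along an arc with parameter $\sigma\downarrow0$. Write $\dot a=\sigma\,da/d\sigma$. Puiseux expansion gives three facts:

- if $a$ is bounded, then $\dot a\to0$;
- if $a\to+\infty$, then $\dot a\sim-ca$ for some $c>0$;
- if $a>0$, then $\dot a/a$ has a finite limit, which is positive when $a\to0$.

For example, take an unbounded arc with $\partial\phi=\nu\cdot df$ and $f$ convergent. Then $\phi=o(|\nu|)$, so $|x|\,|\nu\cdot df|/|\nu|\to0$. Thus $\Delta(f)$ consists of critical and asymptotic critical values. For dominant $f$ these form a proper algebraic subset [JK]. Otherwise $\Delta(f)$ lies in the proper subvariety $\overline{f(X)}$.

Given $(Y,g,D)$ as in §1, write $D$ as a regular sublevel set $\{\psi\le0\}$ of a subharmonic function that is strictly subharmonic near $\partial D$. Take $R$ large and then $\eta>0$ small. Use the potential $\psi(g)+\eta\phi$, and set
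$$Y_D=\{g\in D,\ \psi(g)+\eta\phi\le\eta R\},\qquad M=\{g\in\partial D,\ \phi\le R\}.$$

**(P1)** Where $dg\neq0$, the Liouville field is the sum of the fibrewise Liouville field $Z_F$ of $\phi$ and a horizontal field. Where $\psi$ is strictly subharmonic, the horizontal field extends smoothly to $\eta=0$ as the lift of the Liouville field of $\psi$. This follows by restricting the Liouville equation to $\ker dg$ and to its $d\lambda_\phi$-orthogonal complement.

**(P2)** A critical point over $D$ satisfies $\eta\,\partial\phi=\nu\,dg$ with $\nu$ bounded. Along arcs this gives $\eta\dot\phi\to0$. So $\eta\phi\to0$ uniformly on the critical points as $\eta\to0$. Over a compact set disjoint from $\Delta(g)$, the critical points are bounded and satisfy $d\psi=O(\eta)$.

It follows that $Y_D$, with corners rounded, is a Liouville domain containing all critical points over $D$. The fibres of $M\to\partial D$ are Liouville hypersurfaces, and $F$ is one of them. The same estimates in families show that the pair is unchanged, up to deformation, when we vary $\psi,R,\eta$ or isotope $\partial D$ outside $\Delta(g)$.

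Jeffs uses the potential $\phi\,(1+C|g|^{2m})$ over a round disk. Adding a growing multiple of $|g|^2$ keeps the Liouville field outward along $g^{-1}(\partial D)$. Letting $C\to0$ afterwards deforms his pair into ours.

Since $\Delta(W)$ is finite and rotation invariant, we may define $\mathcal W(X\times\mathbb C^k,W)$ using the unit disk.

## 3. A contact model for $W$

Let $X'$ be a Stein manifold of dimension $n$, with a strictly psh exhaustion $\Phi$ whose critical set is compact. Let $\hat X'$ be its completion. Let $f$ be holomorphic, with $e^{-\Phi}|f|^2\to0$ at infinity.

The manifold $X'\times S^{2k-1}$, with contact form $\alpha=\lambda_\Phi+\lambda_{|z|^2}$, is open in $\partial_\infty(\hat X'\times\mathbb C^k)$. On it put
$$u+iv=e^{-\Phi/2}W.$$
Rescaling $z$ identifies this manifold with the strictly pseudoconvex hypersurface $\{e^\Phi|z|^2=1\}$, and identifies $u+iv$ with the CR function $W$. The Reeb flow rotates $u+iv$ at unit speed. Hence the contact vector field $V$ with Hamiltonian $-v$ satisfies
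$$V=\nabla u,\qquad L_V\alpha=-u\alpha,\qquad V(v)=-uv,$$
where the gradient is taken for the metric $d\alpha(\cdot,J\cdot)+\alpha^2$.

For a regular value $c>0$, the compact set $\{u\ge c\}$ is a trap. Its attractor $A_c$ lies in the hypersurface $\{W>0\}$, on which $V$ is $-u$ times the Liouville field of $\alpha$. Define
$$\mathcal K_c(X',\Phi,f)=\mathcal W(\hat X'\times\mathbb C^k,A_c).$$
By (G5), we may replace $X'$ by any regular sublevel set over which the stop lies. The omitted handles of $\hat X'\times\mathbb C^k$ are subcritical and are attached in $\{z=0\}$.

The zeros of $V$ with $u>0$ are the points $(x,\bar f/|f|)$, where $x$ is a critical point of
$$G=\Phi-\log|f|^2.$$
The unstable manifold of such a zero has dimension $\operatorname{ind}_xG$. The Levi form of $\log|f|^2$ has rank at most $k-1$. So this index is at most $n+k-1$, the Legendrian dimension. **If $f_1\equiv0$, the index is at most $n+k-2$.**

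If $G$ has compact critical set, then $A_c$ is independent of small $c$ and is the core of $\{W>0\}$. We then omit $c$.

Put $X^\circ=\{|f|<r_1\}\subset X$ and, for $\delta,\delta'>0$,
$$\chi(y)=y/\delta^2+\delta'/(r_1^2-y).$$

**Lemma 2.** *Let $\Phi$ be $\phi+b|f|^2$ on $X$, or $\eta\phi+\chi(|f|^2)$ on $X^\circ$, with $b\ge0$ or $\eta>0$ ranging over a compact interval. The critical points of $\Phi$ stay in a compact set. The critical points of*
$$\Phi-\log(\epsilon^2|f_1|^2+|f'|^2),\qquad 0\le\epsilon\le1,$$
*stay in a compact set disjoint from $X_0$.*

*Proof.* Along an arc of critical points, with varying parameters, evaluate the critical point equation on $\dot x$. The term $d\Phi(\dot x)$ tends to $-\infty$ if the arc leaves every compact set, and to $0$ otherwise. The logarithm contributes a convex combination of the logarithmic derivatives of the nonzero $|f_j|^2$. This is bounded, and it is bounded below by a positive constant if $f\to0$. So the arc can neither escape nor approach $X_0$. ∎

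**Lemma 3.** $\mathcal W(X\times\mathbb C^k,W)\simeq\mathcal K(X,\phi,f)$.

*Proof.* Consider the potentials $\phi+|z|^2+K|W|^2$ for $K\ge0$. Their critical points are those of $\phi$ on $\{z=0\}$. The moment map $|z|^2+K|W|^2$ of the circle action is homogeneous for the Liouville flow, so its level $K+1$ embeds in the contact boundary.

Parametrize the hypersurface $\{W>0\}$ in this level by $E=W^{-1}(1)$, using $z\mapsto\varrho z$ with $\varrho^2=(K+1)/(|z|^2+K)$. The induced form is
$$\lambda_\phi+\varrho^2\lambda_{|z|^2}=\lambda_{\Psi_K},\qquad \Psi_K=\phi+(K+1)\log(|z|^2+K).$$

The critical points of $\Psi_K$ are bounded uniformly in $K$. Indeed, along an arc of them, $\dot\phi+\varrho^2(|z|^2)^{\cdot}=0$. If $|z|\to\infty$, the second term stays below a negative constant while the first tends to $0$ or $-\infty$. If $z$ is bounded and $\phi\to\infty$, the second term is bounded while the first is not.

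We therefore have a deformation of Liouville pairs. At $K=0$ it defines $\mathcal K(X,\phi,f)$. For large $K=1/\eta$, the potential is a multiple of that of §2.3, up to a constant. Moreover $\varrho\to1$ smoothly on compact sets. By (P1), interpolating $\varrho$ to $1$ then gives an isotopy of Liouville hypersurfaces ending at the fibre $W^{-1}(1)$. ∎

**Proposition 4 (locality).** *Let $k\ge2$. For suitable $\delta,\delta'$ and all $\eta>0$,*
$$\mathcal K(X,\phi,f)\simeq\mathcal K(X^\circ,\eta\phi+\chi(|f|^2),f).$$

*Proof.* By Lemmas 1 and 2, it suffices to compare two cases of the potential $\Phi=\phi+\chi(|f|^2)$: the case $\delta'=0$ on $X$, and the case of small $\delta'>0$ on $X^\circ$. The critical points of $G$ satisfy
$$d\phi=a\,d\log|f|^2,\qquad a=1-|f|^2\chi'(|f|^2)\le1 .$$
If $a\le0$, then $G$ is strictly psh at the point. Its index is then at most $n<n+k-1$.

If $a\geq0$, then $|f|\le\delta$. Consider any arc of solutions of $d\phi=a\,d\log|f|^2$ with $a\in[0,1]$ and $f\to0$. On it $\dot\phi\ge0$, so $\phi$ is bounded and $a\to0$. Thus, for small $\delta$, the critical points with $a\ge0$ have $\phi\le R_0$ and $a\le\frac12$, with $R_0$ independent of $\delta$. For small $\delta'$ they then have $|f|\ge\delta/2$, and
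$$G\le R_0+2+\log(4/\delta^2).$$

On $\{|f|\ge r_1/2\}$ we have $G\ge r_1^2/(4\delta^2)-\log(r_1^2/4)$, which is larger when $\delta$ is small. Choose a regular value $-2\log c$ between the two bounds. By (G1), $\mathcal K\simeq\mathcal K_c$ in both cases.

Finally, $A_c$ lies over a regular sublevel set of $\Phi$ contained in $\{|f|<r_1/2\}$. On that set the two cases are small perturbations of each other, so (G5) and Lemma 1 apply. ∎

## 4. Reduction to a slice

**Proposition 5.** *Let $k\ge2$, and let $(X',\Phi)$ be one of the Stein manifolds of Lemma 2. Suppose $f'$ is a submersion along $Y_0=\{f'=0\}\setminus X_0\subset X'$. Let $c>0$ be a sufficiently small regular value of $e^{-\Phi/2}|f_1|$ on $Y_0$. Then for every sufficiently small regular value $t'$ of $f'$, the slice $Y=\{f'=t'\}\subset X'$ satisfies*
$$\mathcal K(X',\Phi,f)\simeq\mathcal K_c(Y,\Phi,f_1).$$

*Proof.* Put $w=f'-t'$, with $t'$ arbitrary for now, and write $z=(z_1,z')$. Let $u',V'$ belong to the map $(0,w)$, and let $u_1,v_1$ belong to $(f_1,0)$. Put $S=\{w=0,\ z'=0\}$.

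**Step 1: a deformation invariant.** A *datum* is a pair of compactly supported functions $a,h$ on $X'\times S^{2k-1}$ such that:

1. $w$ is a submersion at those of its zeros which lie below the supports;
2. along $S\cap\{a=c\}$, the contact field $V_h$ of $h$ equals $\nabla a$, and $d(a|_S)\ne0$.

Put $u_\epsilon=u'+\epsilon a$ and $V_\epsilon=V'+\epsilon V_h$. We claim that, for all small $\epsilon,\gamma>0$,
$$V_\epsilon u_\epsilon>0\quad\text{on the part of the supports where }|u_\epsilon/\epsilon-c|\le\gamma. \tag{1}$$

Otherwise take counterexamples $p_j\to p$ with $\epsilon,\gamma\to0$. Since
$$V_\epsilon u_\epsilon\ge|\nabla u'|^2-C\epsilon|\nabla u'|-C\epsilon^2,$$
we have $\nabla u'(p_j)=O(\epsilon)$. Also $u'(p)=0$. Differentiating $u'=e^{-\Phi/2}\operatorname{Re}(z'\cdot w)$ in $z$ gives $w(p)=0$. Differentiating in $x$ then gives $z'(p)=0$. So $p\in S$, and $u'$ is Morse–Bott along $S$ near $p$.

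The distance $d$ from $p_j$ to $S$ is therefore $O(\epsilon)$. Hence $u'(p_j)=O(\epsilon^2)$ and $a(p)=c$. A vector field tangent to $S$ differentiates $u'$ to $O(d^2)$. So condition 2 gives
$$|\nabla u_\epsilon|\ge\epsilon/C,\qquad V_\epsilon-\nabla u_\epsilon=o(\epsilon)$$
at $p_j$. Then $V_\epsilon u_\epsilon>0$, a contradiction. The argument is uniform in compact families of $(\Phi,w,a,h)$.

Off the supports, $V_\epsilon=\nabla u'$. So $\{u_\epsilon\ge\epsilon c'\}$ is a trap whenever $|c'-c|<\gamma$ and $\epsilon c'$ is a regular value of $u'$. The attractors for two such levels differ by unstable manifolds of zeros of $V'$, which are subcritical by §3. By (G1) and Lemma 1, the resulting category is independent of $c'$ and of small $\epsilon$. It is also constant in families of $(\Phi,w,a,h)$.

**Step 2: moving $t'$.** Start with $t'=0$. Take $c$ so small that $\{e^{-\Phi/2}|f|>c\}$ contains the second compact set of Lemma 2. Choose a cutoff $\zeta:X'\to[0,1]$, compactly supported away from $X_0$ and equal to $1$ near $\{e^{-\Phi/2}|f|\ge c\}$. Then $(\zeta u_1,-\zeta v_1)$ is a datum.

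Replace $\zeta$ by $1-b+b\zeta$, for $b\in[0,1]$. Over $\operatorname{supp}\zeta$, the proof of (1) still applies. Elsewhere $V_\epsilon$ is the gradient field belonging to $((1-b)\epsilon f_1,f')$, and by Lemma 2 it has no zero there with $u_\epsilon>0$. So $\{u_\epsilon\ge\epsilon c\}$ is a trap for all $b$.

At $b=0$, all positive critical values of $u_\epsilon$ exceed $\epsilon c$. The category of our datum is therefore $\mathcal K(X',\Phi,(\epsilon f_1,f'))$. By Lemma 2, this is $\mathcal K(X',\Phi,f)$.

The pair remains a datum for small $t'$. We may thus assume that $t'$ is a regular value. Then $S=Y\times S^1$.

**Step 3: a product neighbourhood.** A holomorphic retraction $\mathrm{pr}$ onto $Y$ exists near $Y$, since $X'$ is Stein. The map $(\mathrm{pr},w)$ gives product coordinates near compact parts of $Y$. Put $\Phi_Y=\Phi\circ\mathrm{pr}$. Choose $R$ so that $Y\cap\{\Phi<R-1\}$ contains $Y\cap\operatorname{supp}\zeta$ and the critical points of $\Phi|_Y$.

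Construct a new potential in three stages:

- On a thin neighbourhood of $Y\cap\{\Phi\le R+3\}$, take the regularized maximum of $\Phi_Y$ and $2\Phi-R-1+K_0|w|^2$. For large $K_0$, it extends to $X'$ by the second function.
- Add $K|w|^2$, with $K$ large.
- Take a regularized maximum with a rapidly growing convex function of $\Phi$, so that the potential is a function of $\Phi$ near infinity.

The result agrees with $\Phi$ on $Y\cap\{\Phi\le R\}$. On its own sublevel set $X_{\rm in}$ at level $R$, it equals $\Phi_Y+K|w|^2$. Linear interpolation and Step 1 allow us to use it in place of $\Phi$.

Now $\hat X_{\rm in}\times\mathbb C^k=(\hat Y\times\mathbb C)\times\mathbb C^{2k-2}$, and its contact boundary contains the chart $S\times\mathbb C^{2k-2}$. In suitable unitary coordinates $q+ip$ on the last factor, $z'\cdot w$ is a positive multiple of $\sum_j(q_j+ip_j)^2$.

Replace $a,h$ by the pullbacks of $a|_S,h|_S$ in this chart, cut off in a thin neighbourhood of $S$. Conditions 1 and 2 hold throughout the linear interpolation.

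**Step 4: the attractor.** The function $u_\epsilon$ is now a Lyapunov function on the whole trap. Indeed, on the supports, the argument for (1) leaves only points close to $S\cap\{a\ge c-\gamma\}$. There
$$|V_\epsilon-\nabla u_\epsilon|\le C\epsilon d,\qquad |\nabla u_\epsilon|\ge d/C .$$
So the attractor is the union of the unstable manifolds of two kinds of zeros: critical points of $a|_S$ above level $c$, and zeros of $V'$ with $u'>0$.

Let $P\subset S$ be the unstable manifold within $S$ of a zero of the first kind. Then $h|_P=0$. The Hamiltonian of $V'$ is a negative function times $q\cdot p$. Hence $P\times\mathbb R^{2k-2}$ is invariant, and its points converge backward to the zero. It has the unstable dimension, so it is the whole unstable manifold.

Zeros of the second kind contribute a subcritical set. Those in $X_{\rm in}$ form $\operatorname{Crit}(\Phi_Y)\times S^{2k-3}$, and their unstable set is $\mathfrak c_Y\times\partial_\infty\mathbb R^{2k-2}$.

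The attractor is thus the $(2k-2)$-fold stabilization of the stop $A_c\subset Y\times S^1$, together with a subcritical set. Apply (G1), then (G5), then (G3). ∎

## 5. The stop over a circle

Take $(Y,g,D)$ as in §2.3, and put $N=\hat Y_D$. Scale $\psi$ so that $\lambda_\psi|_{\partial D}=d\theta$ with $\theta\in\mathbb R/2\pi\mathbb Z$. The contact form on $M$ is then $d\theta+\eta\beta$, where $\beta=\lambda_\phi|_M$. Write $F_\theta$ for the fibres, and $M_I$ for the part of $M$ over an arc $I$.

The boundary $\partial_\infty(N\times\mathbb C)$ consists of $\mathfrak c_N\times S^1$ and the chart $\partial Y_D\times\mathbb C$. Put $z=q+ip$ and
$$B=S^1\times\mathbb C,\qquad \alpha_B=d\theta+q\,dp-p\,dq=d\tau-2p\,dq,\qquad\tau=\theta+qp .$$
With $\varpi:M\times\mathbb C\to B$ the projection, the contact form on $M\times\mathbb C$ is $\varpi^*\alpha_B+\eta\beta$.

### 5.1. Lifting attractors from $B$

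Let $H$ be a contact Hamiltonian on $B$, and define $\kappa$ by $L_{V_H}\alpha_B=\kappa\alpha_B$. Split the equation for the contact field of $\varpi^*H$ into fibre and horizontal parts, as in (P1). This shows that the field extends smoothly to $\eta=0$, with value
$$V_H^{\rm hor}+\kappa Z_F. \tag{2}$$
Where $\beta$ is pulled back from a fibre, (2) is exact for all $\eta$. Adding $\eta H_1$ to the Hamiltonian adds the fibrewise Hamiltonian field of $H_1$ to the limit.

Let $I$ be a small closed arc around $0$, and put $I'=I+\pi$. We may assume that $M$ is a product over $I$ and over $I'$, with $\beta$ pulled back from the fibre. To arrange this, modify $\beta$ by a cutoff in a local trivialization and shrink $M$ slightly. The modification is fibrewise $C^1$-small. So for small $\eta$ the forms remain contact, and Gray stability applies.

Put $\nu=\arg z$. Let $\Omega\subset\mathbb C$ be the set where $|z|\ge5$ and either $|\nu|\le1$ or $|\nu-\pi|\le1$. On its two components define $H_\infty=-|z|^2\nu$ and $H_\infty=-|z|^2(\nu-\pi)$ respectively. In the chart $N\times S^1$, the first of these generates $-Z_N-\nu\partial_\nu$, and the second is similar. So the flow extends over $\mathfrak c_N\times\{\pm\infty\}$.

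A *diagram* is a closed set $U_B\subset B$, with a Hamiltonian $H$ defined near it, such that:

- either $U_B$ is compact, or $(U_B,H)$ equals $(S^1\times\Omega,H_\infty)$ outside a compact set;
- the set $\Gamma$ of points whose backward orbit stays in $U_B$ lies in $\operatorname{int}U_B$;
- along each backward orbit in $\Gamma$, we have $\int\kappa=-\infty$, and $\theta$ is constant or stays in $I\cup I'$.

Let $U=\varpi^{-1}(U_B)$. In the noncompact case, add to $U$ the closure of $\partial Y_D\times(\Omega\cap\{|z|\ge C\})$ for large $C$.

Then $U$ is a trap for small $\eta$. Indeed, a backward orbit of (2) that stays in $\varpi^{-1}(U_B)$ lies over $\Gamma$. Its fibre coordinate follows $Z_F$ for an infinite time, so it lies in the core of the fibre. Thus boundary points in the compact part exit backward at $\eta=0$, and hence also for small $\eta$. The other boundary points exit immediately.

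Write $A(\Gamma)$ for the attractor. Compact families of diagrams give continuations. So does adding a term $\eta H_1$ with $H_1=0$ over $\Gamma$.

Call a Hamiltonian near a Legendrian knot *standard* if $V_H=0$ and $\kappa<0$ on the knot. Both normal eigenvalues then equal $\kappa$, so we obtain a diagram. Standard Hamiltonians exist by the Legendrian neighbourhood theorem, and they form a convex set. The resulting category therefore depends only on the Legendrian isotopy class of the knot.

### 5.2. The computation

**Proposition 6.** *Let $\gamma_0=\{z=e^{-i\theta}\}\subset B$, with a standard Hamiltonian. For small $\eta$,*
$$\mathcal W(N\times\mathbb C,A(\gamma_0))\simeq\mathcal W(F)/\mathcal V(D).$$
*The adjoint $\cap$ exists on twisted complexes, and $\cap L=0$ if $\partial_\infty L$ avoids $M$.*

*Proof.* For $0<b<\pi$, put $\mathcal A_b=\mathcal W(N,F_{-b}\sqcup F_b)$. Moving the two stops identifies these categories with one category $\mathcal A$. Take $\varepsilon>0$ small, and define two subcategories:

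- $\mathcal D\subset\mathcal A_\varepsilon$ is generated by the Lagrangians avoiding $M_I$;
- $\mathcal D'\subset\mathcal A_{\pi-\varepsilon}$ is generated by the Lagrangians avoiding $M_{I'}$.

We show that both sides are equivalent to $\mathcal A/\langle\mathcal D,\mathcal D'\rangle$.

**Step 1: two strands.** Let $m:\mathbb R\to[\varepsilon,\pi-\varepsilon]$ be smooth and locally constant for $|q|\ge1$. Let $\Gamma_m$ be the pair of Legendrian curves with fronts $\tau=\pm m(q)$. On thin tubes around them put
$$H=(1-\zeta(q))(\pm m(q)-\tau)+\zeta(q)H_\infty .$$
Here $0\le\zeta\le1$ vanishes exactly on $|q|\le3$ and equals $1$ for $|q|\ge4$.

The tubes together with $S^1\times\Omega$ form a diagram. For $|q|\le3$, the flow preserves $q$, fixes the curves, and contracts onto them. Elsewhere on the tubes it increases $|q|$, and on the curves it preserves $\theta$.

If $m\equiv b$, the attractor is exactly the product stop of $\mathfrak c_{F_{-b}}\sqcup\mathfrak c_{F_b}$. Indeed, for every small $\eta$ the submanifold $\{\theta=\pm b,\ p=0\}$ is invariant and normally attracting. On it the fibre component of the flow is $(1-\zeta)$ times a negative multiple of $Z_F$.

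The space of functions $m$ is convex. So (G3) and Lemma 1 identify all the categories $\mathcal W(N\times\mathbb C,A(\Gamma_m))$ with $\mathcal A$. For each constant $m$, this identification is $L\mapsto\Sigma L$ on Lagrangians, since $\Sigma$ preserves isotopies and disjointness from the stops.

Fix $m$ with $m=\varepsilon$ for $q\ge1$ and $m=\pi-\varepsilon$ for $q\le-1$.

**Step 2: joining the strands.** On the right component of $S^1\times\Omega$, put $\rho=|z|^{-2}$, so that $\rho\alpha_B=\rho\,d\theta+d\nu$. Choose two functions.

- Let $e(\rho)\in[0,1)$ be compactly supported in $(0,1/25)$. Require $e>\rho$ on an interval $(\rho_1,\rho_2)$ and $e<\rho$ outside its closure. Require also $e'>0$ on $[\rho_1,\rho_2]$, $e'(\rho_1)>1$, and $e'=1/3$ near $\rho_2$.
- Let $\xi(\theta)$ be odd and supported in $\operatorname{int}I$, with $\xi=\theta$ near $0$, $\theta\xi\ge0$, and $\xi'\le1$.

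Deform $H_\infty$ through the Hamiltonians $-|z|^2(\nu+b\,e\xi)$, for $b\in[0,1]$. Their flows contract $\nu+b\,e\xi$, and they project to minus the Liouville field of $\rho\,d\theta-b\,d(e\xi)$. Their conformal factor for $\rho\alpha_B$ is $-1$. So this is a family of diagrams.

At $b=1$, that Liouville field is
$$(\rho-e\xi')\,\partial_\rho+e'\xi\,\partial_\theta .$$
Its only zeros are a saddle at $(\theta,\rho)=(0,\rho_1)$ and a source $o=(0,\rho_2)$. It expands area, so it has no closed orbits or homoclinic loops. By Poincaré–Bendixson, its forward bounded orbits fill the segment $\{\theta=0,\ \rho\le\rho_2\}$.

For small $\varepsilon$, the two orbits leaving at $\theta=\pm\varepsilon$ come from $o$. They have the form $\theta=\pm\varepsilon\,l(\rho)$, where $l^2$ is smooth, independent of $\varepsilon$, and proportional to $\rho-\rho_2$ near $\rho_2$. So the two strands now join smoothly at $o$. From $o$, a tail $\{\theta=p=0,\ q\ge q_o\}$ runs to infinity, where $q_o=\rho_2^{-1/2}$.

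Do the same on the left, using the symmetry $(\theta,z)\mapsto(\theta+\pi,-z)$. The resulting set $\Gamma$ is a smooth Legendrian knot $\gamma$ with two tails.

On the modified right-hand strands,
$$q=\rho^{-1/2}\cos(e\theta),\qquad\tau=\theta-\frac{\sin(2e\theta)}{2\rho}.$$
For small $\varepsilon$, $q$ is monotone in $\rho$, and $\tau$ has the sign of $\theta$. So the front of $\gamma$ consists of two disjoint graphs $\tau=\pm\tilde m(q)$, with $0<\tilde m<\pi$. They are joined by a right cusp at $\tau=0$ and a left cusp at $\tau=\pi$. The front $(\cos\theta,\ \theta-\sin\theta\cos\theta)$ of $\gamma_0$ has the same form. The two knots are therefore Legendrian isotopic.

Near $\gamma$, interpolate linearly from $H$ to a standard Hamiltonian. Throughout, every orbit on $\gamma$ converges to zeros, and the nonconstant ones lie over $I\cup I'$. At the zeros, the normal linearization is triangular with negative diagonal entries. Hence $\gamma$ stays normally attracting, and we have a family of diagrams. Thus $A(\gamma)$ continues to $A(\gamma_0)$.

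Over $1\le|q|\le3$, the lifted flow preserves $q$ exactly. Beyond this region, (2) is exact. So $A(\Gamma)\setminus A(\gamma)$ is exactly
$$\big(\Pi(\mathfrak c_{F_0})\cap\{q>q_o\}\big)\ \cup\ \big(\Pi(\mathfrak c_{F_\pi})\cap\{q<-q_o\}\big),$$
where we include the ends at $q=\pm\infty$. By (G1), $\mathcal W(N\times\mathbb C,A(\gamma_0))$ is the quotient of $\mathcal A\simeq\mathcal W(N\times\mathbb C,A(\Gamma))$ by the linking disks of these two sets.

**Step 3: the linking disks.** Let $T^a$ be the contact flow of $-2p$, cut off outside a very large disk in $\mathbb C$. It preserves all product stops. Over $I$, and inside that disk, it translates $q$ by $a$ and preserves $p$, $\tau$, and the fibre coordinate.

Let $L$ avoid $M_I$. In the product stop with $m\equiv\varepsilon$, we have $\Sigma L\cong T^2\Sigma L$. The latter Lagrangian avoids all the stops during the linear homotopy to our chosen $m$, and during Step 2. For $2\le a\le q_o+1$, the Lagrangian $T^a\Sigma L$ avoids $A(\Gamma)$, because $\theta,\tau\in I$ on $\Gamma\cap\{q\ge2\}$. So $L\in\mathcal A$ corresponds to $T^a\Sigma L$ with $a=q_o+1$.

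By Lemma 1 and (G2), $\mathcal D$ is generated by the cocores and linking disks of $(N,\mathfrak c_{F_0})$, isotoped off $M_I$. Let $L$ be one of these. By (G3), $\Sigma L$ is isotopic, in the complement of $\Pi(\mathfrak c_{F_0})$, to the corresponding linking disk in $\{q\geq0\}$.

The stop $T^{-a}A(\Gamma)$ agrees with $\Pi(\mathfrak c_{F_0})$ on $\{q>-1\}$. Apply to this stop the dilations $(q,p)\mapsto(\lambda q,p/\lambda)$ with $\lambda\to\infty$. It remains disjoint from $\Sigma L$, and its remaining part enters any given neighbourhood of $\mathfrak c_N\times\{-\infty\}$. So it eventually avoids the isotopy above, which is compact at infinity.

Hence $T^a\Sigma L$ is isomorphic to the corresponding linking disk of the right-hand removed set, and every such disk arises in this way. These disks therefore generate $\mathcal D$. Starting instead from $m\equiv\pi-\varepsilon$, the left-hand disks generate $\mathcal D'$. Thus
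$$\mathcal W(N\times\mathbb C,A(\gamma_0))\simeq\mathcal A/\langle\mathcal D,\mathcal D'\rangle .$$

**Step 4: algebra.** Let $i_\pm$ be the Orlov functors of $F_{\pm\varepsilon}$. The sector of $\mathcal A_\varepsilon$ is obtained by gluing the sector of $(N,F)$ to one leg of the *tripod* $F\times(\mathbb C,\text{three stops})$. The tripod's category is $\mathcal W(F)\otimes\operatorname{Perf}(\bullet\to\bullet)$. Its three Orlov functors are fully faithful, and any two of their images generate.

On the tripod, the module $\operatorname{Hom}(i_-K,-)$ vanishes on the glued leg. It therefore extends by zero to the pushout of (G4). The extension still corepresents evaluation at $i_-K$, so it is the Yoneda module of $i_-K$. Consequently, in $\mathcal A$:

- $i_-$ is fully faithful;
- $\operatorname{Hom}(i_-K,\mathcal D)=0$;
- $\mathcal D$ and the image of $i_-$ generate.

So $i_-$ has a right adjoint $i_-^R$, which induces $\mathcal A/\mathcal D\simeq\mathcal W(F)$.

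Apply the same argument in $\mathcal A_{\pi-\varepsilon}$, where the two stops occur in the opposite order. It shows that $\operatorname{Hom}(i_+K,\mathcal D')=0$, and that the stop removal $P:\mathcal A\to\mathcal W(N,F_{-\varepsilon})$ restricts to an equivalence on $\mathcal D'$. For $L\in\mathcal D'$ we obtain
$$\operatorname{Hom}(K,i_-^RL)=\operatorname{Hom}(i_-K,L)=\operatorname{Hom}(\cup K,PL).$$
So $\cap$ exists and $\cap PL=i_-^RL$. Therefore $\mathcal A/\langle\mathcal D,\mathcal D'\rangle\simeq\mathcal W(F)/\mathcal V(D)$.

Finally, a Lagrangian avoiding $M$ lies in both $\mathcal D$ and $\mathcal D'$, so $\cap$ kills it. ∎

## 6. Proof of Theorem A

Suppose first that $k\ge2$, and fix $\chi$ as in Proposition 4. For small $t'$, let $r=r(t')$ solve
$$r^2\chi'(r^2+|t'|^2)=1.$$
On $Y=\{f'=t'\}\cap X^\circ$, the potential $\Phi=\eta\phi+\chi(|f|^2)$ is, up to a constant, that of §5 for the disk $D_r$ of radius $r$. Fix $R$ exceeding by at least $2$ all fibrewise critical values of $\phi$ over a neighbourhood of $\partial D_r\times\{0\}$.

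*A uniform trap.* The Liouville flow identifies neighbourhoods of $M\times S^1$ in $Y\times S^1$ and in $M\times\mathbb C$. This involves only a neighbourhood of $M$, so it makes sense even for $t'=0$. By (P1), it is smooth down to $\eta=0$.

Under this identification, the field $V$ belonging to $(Y,\Phi,f_1)$ has a Hamiltonian $\varpi^*H+\eta H_1$ that vanishes over $\gamma_0$. Here $H$ is standard: at $\eta=0$, the function $u=e^{-\chi/2}\operatorname{Re}(z_1f_1)$ attains its positive maximum along $\gamma_0$. By §5.1, there is a single trap $U$ for all small $\eta$ and $t'$, whose attractor continues to $A(\gamma_0)$.

*It contains the whole attractor.* Take $t'=0$. On $Y_0$, the critical points of $G$ satisfy
$$\eta\,d\phi=a\,d\log|f_1|^2,\qquad a=1-|f_1|^2\chi'(|f_1|^2).$$
No arc of solutions with $0<\eta\le1$ has $f_1\to0$. On such an arc the right side, evaluated on $\dot x$, would have a positive limit, whereas $\limsup\eta\dot\phi\le0$.

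So the critical points lie over a fixed compact annulus disjoint from $\Delta(f)$. They are fibrewise critical, hence bounded, and so $a=O(\eta)$. This gives $|f_1|=r+O(\eta)$ at the critical points.

The core lies below the highest critical value of $G$. It is therefore contained in
$$\{\phi\le R-1,\ |f_1|=r+O(\sqrt\eta)\},$$
and for small $\eta$ the attractor lies in $U$.

Fix such an $\eta$, and then fix a small $c$. The traps $\{u\ge c\}$ and $U$ have the same attractor. By upper semicontinuity, this remains true for small $t'$.

*Conclusion.* Let $t'$ be a small regular value. Lemma 3 and Propositions 4 and 5 identify $\mathcal W(X\times\mathbb C^k,W)$ with the category of $\hat Y\times\mathbb C$ stopped at the attractor of $U$.

Keep $t'$ fixed and decrease $\eta$. This is a continuation, since $U$ remains a trap. By (G5), we may then replace $\hat Y$ by $\hat Y_{D_r}$. Proposition 6 gives $\mathcal W(F)/\mathcal V(D_r)$. For small $t'$, the annulus between $\partial D_r$ and $\partial D$ avoids $\Delta(f)$, so we may replace $D_r$ by $D$.

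For $k=1$, apply Proposition 5 to the map $(f,w)$ on $X\times\mathbb C$, with $t'=0$. Together with Lemma 3, it shows that the superpotentials belonging to $f$ and to $(f,w)$ have equivalent categories. The case $k=2$, again with $t'=0$, finishes the proof. ∎

## 7. Proof of Theorem B

The categories $\mathcal W(f^{-1}(t))$ form a local system over the complement of $\Delta(f)$. Consider round disks $D$, with a marked point $t\in\partial D$, lying in affine lines of $\mathbb C^k$ transverse to $f$. If $\partial D\cap\Delta(f)=\emptyset$, we obtain $\mathcal V(D)\subset\mathcal W(f^{-1}(t))$.

**Lemma 7.** *The subcategory $\mathcal V(D)$ is locally constant on this set of marked disks.*

*Proof.* Fix $D_0$. Parametrize nearby disks by the unit disk, and put $\psi=|w|^2-1$. Construct the pair for $D_0$ with parameters $R+1$ and $\eta_0$. For nearby $D$, the same inequalities define a deformation $(Y',F)$ of this pair. However, $\eta_0$ need not be small enough for $D$, so $Y'$ may lack some handles.

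Take a slightly larger concentric disk $D^+$. Let $\psi^+$ be radial, zero on $D$, and strictly subharmonic outside $D$. For large $K$, the potential $\psi+K\psi^++\eta_0\phi$ defines, after rescaling, the pair $(Y_{D^+},F)$ with parameter $R$. This domain contains $Y'$ with Weinstein complement.

Over the thin annulus $D^+\setminus D$, and on $\{\phi\le R+1\}$, the splitting in (P1) shows that the Liouville field $Z$ satisfies
$$Z\psi>0,\qquad Z\phi\ge-C\,Z\psi,$$
with $C$ independent of $K$. So every fibre over the annulus, truncated at $\phi\le R$, flows backward into $\partial Y'$.

This has two consequences. The outer stop flows back to a Liouville hypersurface isotopic to $F\subset\partial Y'$. Also, the new cocores avoid $M\subset\partial Y_{D^+}$.

By (G5), $\mathcal W(Y',F)$ is the quotient of $\mathcal W(Y_{D^+},F)$ by these cocores. By Proposition 6, they receive no morphisms from the image of $\cup$. So the quotient preserves morphisms out of that image, and the two functors $\cap$ have the same image. ∎

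**Lemma 8.** *Let $D_1,D_2\subset\operatorname{int}D$ be disjoint disks whose interiors contain $\Delta(g)\cap D$. Then $\mathcal V(D)$ is the thick subcategory generated by transports of $\mathcal V(D_1)$ and $\mathcal V(D_2)$ along suitable paths in the complementary pair of pants.*

*Proof.* Perturb the harmonic measure of the pair of pants and extend it over the $D_j$. This gives a strictly subharmonic $\psi$ with just one critical point outside the $D_j$. We may assume that near this point
$$\psi=\psi_*+ay^2-bx^2,\qquad a>b>0,$$
in a holomorphic coordinate $x+iy$.

Trivialize $g$ holomorphically near a large compact part of the fibre over the saddle. After a fibrewise small change, $\phi$ is pulled back from that fibre there. For small $\eta$ the potential remains strictly psh, and it is a sum in these coordinates.

By (P2), its only critical points not over the $D_j$ are those of $\phi$ on the saddle fibre. Passing the saddle level therefore attaches the product of $F$ with a planar $1$-handle to $Y_{D_1}\sqcup Y_{D_2}$, along fibres. Take the stop over a point of the $y$-axis, and cut the handle on both sides of it. This expresses the sector of $(Y_D,F)$ as a tripod with the sectors of $(Y_{D_j},F)$ glued to two legs.

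By (G4), a module over $\mathcal W(Y_D,F)$ consists of modules $L_j$ over $\mathcal W(Y_{D_j},F)$ and an exact triangle of $\mathcal W(F)$-modules. Up to shifts, two terms of this triangle are $\cap_1L_1$ and $\cap_2L_2$, and the third is the value of $\cap$. Either $L_j$ may be zero.

So the image of $\cap$ generates the same localizing subcategory as the images of $\cap_1$ and $\cap_2$. All three functors preserve colimits and compact objects. Passing to compact objects proves the lemma. ∎

*Proof of Theorem B.* Put $\mathbb T=\mathbb P\cap(\mathbb C^*)^k$. Apply Theorem A to a line through $0$ that lies in no coordinate hyperplane. We obtain
$$\mathcal W(X\times\mathbb C^k,W)\simeq\mathcal W(F)/\mathcal V(D),$$
where $D\subset\mathbb P$ lies in a generic nearby parallel line. This disk meets the coordinate hyperplanes in $k$ distinct points. Let $D_i$ be a small round disk in $D$ centred at the $i$-th point. By repeated use of Lemma 8, $\mathcal V(D)$ is generated by transports of the $\mathcal V(D_i)$ along paths in $\mathbb T$.

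Consider the space of marked disks
$$\zeta\mapsto\tilde t+(\zeta-1)v,\qquad|\zeta|\le1,\quad\tilde t\in\mathbb T,\quad v_i=\tilde t_i,$$
that lie in $\mathbb P$ and avoid $\{w_j=0\}$ for $j\ne i$. Shrinking the $v_j$ with $j\neq i$ retracts this space onto the coordinate disks. So the map to $\mathbb T$ given by the marked point $\tilde t$ is a homotopy equivalence. By generic smoothness, the disks whose line is not transverse to $f$ lie in a proper complex subvariety.

Every path in $\mathbb T$ from the marked point of $D_i$ to $t$ therefore lifts, after a homotopy, to a path of transverse disks from $D_i$ to the $i$-th coordinate disk through $t$. By Lemma 7, every such path transports $\mathcal V(D_i)$ to the thick subcategory generated by the cones of $s_i$.

Hence $\mathcal V(D)$ transports to the thick subcategory generated by the cones of $s_1,\dots,s_k$, which proves the theorem. ∎
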